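\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The least control needed to sustain transient chaos in the Lorenz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotic transient can be sustained forever by a control weaker than the disturbances that act on the system. This technique, \textit{partial control}, has been applied numerically to the Lorenz system with a control of about $2/3$ of the disturbance and, for periodic interventions, with time intervals of at least $1.2$. Here we prove how far these figures can be lowered when the disturbance is small. First, from the 1D dynamics across the stable manifold of a horseshoe we obtain a number $\rho<1/2$, which is at most $1/(1+\mathcal N)$ if a transient generates $\mathcal N$ bits during its mean lifetime. Next, we show that every control-to-disturbance ratio above $\rho$ is attained by a 2D Poincar\'e map. Finally, we attain these ratios in 3D, with a fixed time interval if the multipliers of the horseshoe are incommensurate, and we show that a ratio below one is possible for every time interval, however short. The results hold for every smooth three-dimensional flow with positive entropy, including the Lorenz system near $r=18$. If the horseshoe is the whole chaotic saddle, no fixed time interval allows a ratio below $\rho$.
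\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear systems move chaotically for some time and then settle on a regular state. The cause is a chaotic saddle, an invariant set that typical trajectories approach and later leave \cite{LaiTel}. When the final state is harmful, one would like to prolong the transient by small interventions, and several methods do so in deterministic systems \cite{Yang,Schwartz,Dhamala}.

The \textbf{partial control} method treats the same problem in the presence of a disturbance of size at most $\xi_0$, using a control of size at most $u_0<\xi_0$. Cape\'ans, Sabuco, Sanju\'an and Yorke \cite{Source} applied it to the Lorenz system with $r=20$. Running the Sculpting Algorithm \cite{Sculpt} on a grid, they found ratios $u_0/\xi_0$ between $0.67$ and $0.69$ for maps of dimension one, two and three. For a control applied every $\Delta t$ time units they reported success when $\Delta t\ge1.2$, and argued that the method fails when $\Delta t$ is too short. Later work computes the least control for a given map and disturbance \cite{Safety} and seeks faster ways of doing so \cite{Valle}. The ratios found for the H\'enon map and the Duffing oscillator are close to $0.6$ \cite{Survey}.

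Analytical results are available for model maps. The phenomenon was discovered in the tent map \cite{Game}. It was extended to planar horseshoe maps \cite{ZSY}, and Zambrano and Sanju\'an \cite{ZS} gave an upper bound for the ratio under the Conley--Moser conditions. The work closest to ours is that of Zambrano, Sabuco and Sanju\'an \cite{Frequency}. They proved for the tent map that, at a fixed disturbance, less control is needed if it is applied only every $k$ iterations. We use this idea throughout. To our knowledge, the best ratio for a nonlinear flow has not been identified, nor bounded in terms of the lifetime of the transient, and partial control has not been proved possible for the Lorenz equations.

In this paper we answer these questions for small disturbances. To each horseshoe of a flow we attach a number $\rho$, defined by the gaps in its stable manifold, and we prove that
\begin{equation}\label{main}
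0<\rho\le\frac{2^{1/d}-2}{2^{1+1/d}-2}<\frac12,
\qquad
\rho\le\frac1{1+\mathcal N},\qquad \mathcal N=\frac{h}{\kappa\ln2}.
\end{equation}
Here $d$ is the dimension of the horseshoe in the unstable direction, $\kappa$ is its escape rate and $h$ is the entropy of its natural measure. Thus $\mathcal N$ is the number of bits generated in the mean lifetime $1/\kappa$. We then show the following.
\begin{enumerate}
\item Every ratio above $\rho$ can be attained, either on a planar section or by interventions at bounded time intervals. The interval can be kept fixed if the multipliers of the periodic orbits are incommensurate (Theorems~\ref{T2D} and \ref{T3D}).
\item A ratio of at most $1-c_0\min(\Delta t,1)$, with $c_0>0$, can be attained for every fixed $\Delta t>0$ (Theorem~\ref{T3D}).
\item If the horseshoe is the whole chaotic saddle, no fixed $\Delta t$ allows a ratio below $\rho$, and the linear dependence on short $\Delta t$ is sharp (Theorem~\ref{Tlow}).
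\end{enumerate}

For the Lorenz system near $r=18$ the existence of a horseshoe follows from a recent theorem of Mrozek, Srzednicki and Wanner \cite{MSW}. At $r=20$ we assume, as Ref.~\cite{Source} does, that the numerically observed chaos is real. Our theorems concern all sufficiently small $\xi_0$, and we make no claim about the particular amplitudes used in Ref.~\cite{Source}.

Several of our tools come from elsewhere. Aiming an orbit with a tiny correction is the targeting idea of Ref.~\cite{Target}. Bounding a dimension by the size of gaps is a standard argument for porous sets \cite{Salli}. The recurrence of patterns and scales in dynamically defined Cantor sets is studied in Refs.~\cite{BF,MY}.

Section II defines the number $\rho$. Section III turns to the Lorenz system and proves the results in dimensions 1, 2 and 3. Section IV contains the conclusions.

\section{A general description of the control ratio}

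Let $\varphi_t$ be the flow of a smooth vector field $F$ in $\R^3$, and let $f$ be a map obtained from it. The controlled dynamics is
\begin{equation}\label{scheme}
q_{n+1}=f(q_n)+\xi_n+u_n,\qquad |\xi_n|\le\xi_0,\quad |u_n|\le u_0,
\end{equation}
with the Euclidean norm, and the trajectory must stay in a compact region $Q$. A nonempty set $S\subset Q$ is a \textbf{safe set} if for every $q\in S$ and $|\xi|\le\xi_0$ there is $|u|\le u_0$ with $f(q)+\xi+u\in S$. Once $S$ is known, the controller needs to observe only the disturbed state. For $f=\varphi_{\Delta t}$, let $u_{\min}$ be the infimum of the values $u_0$ that admit a safe set, and put
\[
R^+(\Delta t)=\limsup_{\xi_0\to0}\frac{u_{\min}}{\xi_0},\qquad
R^-(\Delta t)=\liminf_{\xi_0\to0}\frac{u_{\min}}{\xi_0}.
\]

By a \textbf{horseshoe} we mean a compact, transitive, locally maximal hyperbolic set $\Lambda$ of the flow that contains no equilibrium and is a Cantor set in local cross sections. We assume that $\Lambda$ lies in the interior of $Q$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\xi_0\to0$ with all other parameters fixed, and they are uniform over $\Lambda$.

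At $p\in\Lambda$ we have a continuous invariant splitting $E^s_p\oplus\R F(p)\oplus E^u_p$ into three lines. The weak stable surface $W^{cs}(p)$ is tangent to the first two, and the strong unstable curve $W^u(p)$ is tangent to the third. Let $\nu_p$ be a unit normal to $W^{cs}(p)$ at $p$, and let $e_p\in E^u_p$ satisfy $\nu_p\cdot e_p=1$. The stretching factor $m_t(p)$ is defined by
\begin{equation}\label{stretch}
D\varphi_t\,e_p=m_t(p)\,e_{\varphi_tp},\qquad\text{so that}\qquad
\nu_{\varphi_tp}\cdot D\varphi_t\,v=m_t(p)\;\nu_p\cdot v
\end{equation}
for all vectors $v$. The modulus $|m_t(p)|$ is continuous and grows exponentially with $t$, uniformly in $p$. The sign of $\nu_p$ plays no role, and we choose it continuously whenever we compare nearby points.

The flow is linear on unstable curves in suitable coordinates \cite{KatokLewis}. There are parametrizations $H_p:\R\to W^u(p)$ with $H_p(0)=p$ and $H_p'(0)=e_p$, continuous in $p$ in the $C^1$ sense on bounded intervals, such that
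\[
\varphi_t(H_p(s))=H_{\varphi_tp}(m_t(p)s),
\]
and such that $H_{p'}^{-1}\circ H_p$ is affine for $p'\in W^u(p)\cap\Lambda$. Explicitly, $H_p^{-1}(p')$ is the integral from $p$ to $p'$, with respect to signed arc length, of $|e_p|^{-1}\lim_{t\to\infty}J_t(q)/J_t(p)$, where $J_t(q)$ is the factor by which $\varphi_{-t}$ multiplies lengths along the curve at $q$.

The set $K_p=H_p^{-1}(\Lambda)\subset\R$ records where the sheets of the stable manifold of $\Lambda$ lie. It is closed and has neither isolated points nor intervals. It transforms according to
\begin{equation}\label{affine}
K_{\varphi_tp}=m_t(p)K_p,\qquad
K_{p'}=\big(\nu_{p'}\cdot H_p'(s)\big)(K_p-s)\quad\text{if }p'=H_p(s)\in\Lambda .
\end{equation}
We use three standard facts about horseshoes \cite{FH}.
\begin{enumerate}
\item[(F1)] If $p,p'\in\Lambda$ are close, the local surface $W^{cs}(p')$ meets the local curve $W^u(p)$ at a point of $\Lambda$, and these manifolds vary continuously in the $C^1$ sense. Hence, if $|p'-p|=O(\xi_0)$, then $\nu_p\cdot(p'-p)$ is within $o(\xi_0)$ of $K_p$. Also, if $s\in K_p$ and $p'\to p$, there are $s'\in K_{p'}$ with $s'\to s$ and $\sup_{t\ge0}|\varphi_tH_{p'}(s')-\varphi_tH_p(s)|\to0$. (For large $s$, first flow backwards.)
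\item[(F2)] The horseshoe contains periodic points. If $\bar p$ is one, the points of $\Lambda$ on the unstable manifold of its orbit are dense in $\Lambda$. The values $s\in K_p$ with $H_p(s)\in W^{cs}(\bar p)$ are dense in $K_p$.
\item[(F3)] Every nonempty relatively open subset of $K_p$ has the same Hausdorff dimension $d\in(0,1)$, which is the largest ratio of entropy to positive Lyapunov exponent among ergodic measures on $\Lambda$ \cite{PS}. The rate of escape from a small neighborhood of $\Lambda$ is $\kappa=\lambda-h$, where $\lambda$ and $h>0$ are the exponent and the entropy of the natural measure \cite{BR,KG}. In particular $1/d-1\le\kappa/h$.
\end{enumerate}

Suppose that an orbit is aimed at the position $c$, and that a disturbance moves it by at most $\ell$. The control needed to put it back on a sheet, relative to $\ell$, is
\[
D_p(c,\ell)=\frac1\ell\max_{|s-c|\le\ell}\dist(s,K_p).
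\]
This quantity is unchanged when one affine map is applied to both $K_p$ and the interval. By (F1), it is upper semicontinuous in $(p,\ell)$. We define
\[
G_p(\ell)=\inf_{c\in\R}D_p(c,\ell),\qquad
\rho=\inf_{p\in\Lambda,\ \ell>0}G_p(\ell),
\]
and we call $\rho$ the \textbf{gap ratio} of $\Lambda$. The function $\ell\,G_p(\ell)$ is nondecreasing with Lipschitz constant one, so $G_p$ is continuous.

Finally, consider the numbers $\ln|\mu|$, where $\mu$ runs over the unstable multipliers of the periodic orbits in $\Lambda$. The closed additive group that they generate is either $\alpha\mathbb Z$ with $\alpha>0$, or all of $\R$. In the second case we put $\alpha=0$ and call the multipliers \textbf{incommensurate}. This happens as soon as two of the logarithms have an irrational ratio. In any case, $\alpha$ is at most any positive integer combination of them.

\section{Avoiding escapes in the Lorenz system with the least control}

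The Lorenz equations \cite{Lorenz} are
\begin{equation}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,
\end{equation}
and we take $\sigma=10$ and $b=8/3$. For $r$ between about $13.93$ and $24.06$, chaotic transients are observed to end at one of two stable equilibria $C^\pm$ \cite{KY,YY}.

\begin{proposition}\label{Phorse}
A smooth flow in $\R^3$ that has a compact invariant set of positive topological entropy has a horseshoe. The Lorenz system has a horseshoe for all $r$ in an open interval containing $18$.
\end{proposition}

\begin{pf}
The variational principle gives an ergodic measure of positive entropy. By Ruelle's inequality, applied in both directions of time, it has one positive and one negative Lyapunov exponent. Lian and Young \cite{LY} proved that such a measure forces a uniformly hyperbolic set on which a return map is conjugate to a full shift. This set contains a transverse homoclinic orbit, and the Birkhoff--Smale theorem gives a horseshoe.

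For $r=18$, the computer-assisted Theorem 5.6 of Ref.~\cite{MSW} provides a compact invariant set with a section whose return map is semiconjugate to the full shift on two symbols. Between returns an orbit crosses a bounded number of blocks, each in bounded time. Hence the flow has positive entropy. Horseshoes persist under small changes of $r$.
\end{pf}

From now on $\Lambda$ is any horseshoe. It lies at a positive distance from $C^\pm$, so we may take for $Q$ a large cube with small open balls around $C^\pm$ removed. The controlled trajectories that we construct remain close to $\Lambda$ at all times, and not only at the instants of control. Theorems~\ref{T2D} and \ref{T3D} use no other property of the Lorenz equations.

\subsection{1D Map}

The successive maxima of $z$ define a map only approximately. We use instead the displacement across the sheets. Let $p_n=\varphi_{n\Delta t}(p)$ be an orbit in $\Lambda$ and put $s_n=\nu_{p_n}\cdot(q_n-p_n)$. By Eq.~(\ref{stretch}), as long as $q_n-p_n=O(\xi_0)$ the scheme (\ref{scheme}) gives
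\begin{equation}\label{oneD}
s_{n+1}=m_{\Delta t}(p_n)\,s_n+w_n+v_n,
\end{equation}
where $w_n=\nu_{p_{n+1}}\cdot\xi_n$ and $v_n=\nu_{p_{n+1}}\cdot u_n+o(\xi_0)$. The controller must keep $s_n$ near $K_{p_n}$. We begin with the size of $\rho$.

\begin{lemma}\label{Ldim}
The gap ratio satisfies Eq.~(\ref{main}), and the bound in terms of $d$ is the best possible.
\end{lemma}

\begin{pf}
For an interval $I$ with distinct endpoints in $K_p$, let $g(I)$ be the length of the largest gap of $K_p$ in $I$. Let $\gamma$ be the infimum of $g(I)/|I|$ over all $p$ and $I$. We claim that
\begin{equation}\label{gamma}
\rho=\frac{\gamma}{1+\gamma}.
\end{equation}
If we extend $I$ by $g(I)/2$ at each end, all of its points are within $g(I)/2$ of $K_p$. So $\rho\le g(I)/(|I|+g(I))$, which gives one inequality.

Conversely, suppose that all points of $[c-\ell,c+\ell]$ are within $u<\ell$ of $K_p$. Let $I$ run from the largest point of $K_p$ not above $c-\ell+u$ to the smallest point of $K_p$ not below $c+\ell-u$. Then $|I|\ge2(\ell-u)$. Every gap $(s,s')$ in $I$ has $s+u<c+\ell$ and $s'-u>c-\ell$. If it were longer than $2u$, the interval $(s+u,s'-u)$ would meet $[c-\ell,c+\ell]$, which is impossible. Thus $2\gamma(\ell-u)\le2u$, or $u/\ell\ge\gamma/(1+\gamma)$. This proves Eq.~(\ref{gamma}).

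Suppose that $\gamma=0$. By Eq.~(\ref{affine}) we can move and rescale the intervals of a minimizing sequence to $[0,1]$. We obtain points $p_j$ such that the largest gap of $K_{p_j}$ in $[0,1]$ tends to zero. At a limit point $p$ we get $H_p([0,1])\subset\Lambda$, although $K_p$ contains no interval. Hence $\rho>0$.

Now take an interval $I$ with endpoints in $K_p$ whose interior meets $K_p$. Remove its largest gap, then the largest gap of each remaining piece, and so on, setting aside the countably many pieces that reduce to a point. An interval of length $l$ is replaced by two of total length at most $(1-\gamma)l$. By concavity, for $0<d'<1$ each stage multiplies the sum of the $d'$-th powers of the lengths by at most $2((1-\gamma)/2)^{d'}$. If this factor is less than one, then $d\le d'$. Therefore $2((1-\gamma)/2)^{d}\ge1$, and with (F3),
\[
\gamma\le1-2^{1-1/d}\le\Big(\frac1d-1\Big)\ln2\le\frac1{\mathcal N}.
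\]
Substitution in Eq.~(\ref{gamma}) gives Eq.~(\ref{main}).

For the suspension of a linear horseshoe with two branches of slope $2^{1/d}$, the sets $K_p$ are locally the Cantor set obtained by repeatedly removing the middle fraction $1-2^{1-1/d}$. Each $I$ contains the central gap of the smallest construction interval that contains it. Thus $\gamma=1-2^{1-1/d}$, and the bound is attained.
\end{pf}

The infimum that defines $\rho$ might be approached only at special places and scales. The next two lemmas show that a good target is always at hand.

\begin{lemma}\label{Lper}
Let $\bar p\in\Lambda$ be periodic. Then $G_{\bar p}$ is a periodic function of $\ln\ell$ whose minimum is $\rho$. Its maximum $\rho^+$ does not depend on $\bar p$, and it satisfies $\rho^+<1$ and $\rho^+\le e^\alpha\rho$.
\end{lemma}

\begin{pf}
If $\mu$ is the multiplier of $\bar p$, then $\mu K_{\bar p}=K_{\bar p}$, so $G_{\bar p}(|\mu|\ell)=G_{\bar p}(\ell)$. Let $p\in\Lambda$. By (F2) and Eq.~(\ref{affine}), there are points $p_j\to p$ and numbers $b_j>0$ with $G_{p_j}(\ell)=G_{\bar p}(b_j\ell)$ for all $\ell$. By periodicity we may take $b_j\in[1,|\mu|]$, and then assume that $b_j\to b_*$. Upper semicontinuity gives
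\begin{equation}\label{compare}
G_{\bar p}(b_*\ell)\le G_p(\ell)\qquad\text{for all }\ell>0 .
\end{equation}
Since $p$ was arbitrary, $\min G_{\bar p}=\rho$.

If $p$ is periodic too, we can exchange the two points and find $b_{**}$ with
\[
G_p(b_{**}b_*\ell)\le G_{\bar p}(b_*\ell)\le G_p(\ell).
\]
The outer terms are continuous periodic functions of $\ln\ell$ with the same mean, so equality holds throughout. Thus $\rho^+$ is independent of the periodic point, and the logarithm of the modulus of every multiplier is a period of $G_{\bar p}$. If $\alpha=0$, the function is constant. If $\alpha>0$, every interval $[\ell,e^\alpha\ell]$ contains a minimizer $\ell'$, and $\ell G_{\bar p}(\ell)\le\ell'G_{\bar p}(\ell')\le e^\alpha\ell\rho$.

Finally, given $\ell$, choose two points of $K_{\bar p}$ at a distance $2g$ with $0<2g\le\ell$, and let $c$ be their midpoint. Then $D_{\bar p}(c,\ell)\le1-g/\ell<1$. Hence $\rho^+<1$.
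\end{pf}

\begin{lemma}\label{Ltarget}
(a) If $\theta>\rho^+$, there is $M$ such that for all $p\in\Lambda$ and $\ell>0$, some $|c|\le M\ell$ satisfies $D_p(c,\ell)\le\theta$.

(b) If $\theta>\rho$, there are $M$ and $T_1$ such that for all $p\in\Lambda$ and $\ell>0$, some $t\in[0,T_1]$ and $|c|\le M\ell$ satisfy $D_{\varphi_tp}(c,\ell)\le\theta$.
\end{lemma}

\begin{pf}
Fix a point $\bar p$ of period $T$, and put $B=\max_\Lambda|m_T|>1$. Let $V$ be a neighborhood of $\bar p$ in $\Lambda$, to be chosen below. By (F2), for each $p$ there are $s_*\in K_p$ and $\tau\ge0$ such that the points $p_j=\varphi_{\tau+jT}H_p(s_*)$, $j\ge0$, lie in the interior of $V$ and converge to $\bar p$. By (F1), for all points near $p$ the same $\tau$ and a nearby $s_*$ still give $p_j\in V$ for all $j$. By compactness, $s_*$ and $\tau$ can be bounded independently of $p$. Equation~(\ref{affine}) then gives a constant $M_0\ge1$ and numbers $b_j\to\infty$ with
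\begin{equation}\label{pull}
D_p\Big(s_*\pm\frac c{b_j},\frac\ell{b_j}\Big)=D_{p_j}(c,\ell),\qquad
|s_*|\le M_0,\quad \frac1{M_0}\le b_0\le M_0,\quad b_{j+1}\le Bb_j ,
\end{equation}
where the sign accounts for orientation.

(a) By upper semicontinuity and the compactness of $[1,B]$, we can choose $V$ and $M'$ so that for all $p'\in V$ and $\ell\in[1,B]$, some $|c|\le M'$ has $D_{p'}(c,\ell)\le\theta$. Put $\ell_0=1/M_0$. The first $j$ with $b_j\ell_0\ge1$ has $b_j\ell_0\le B$. By Eq.~(\ref{pull}), $D_p(c,\ell_0)\le\theta$ for some $|c|\le(M_0^2+M')\ell_0$. This is the claim for $\ell=\ell_0$ and all $p$. For any other $\ell$, choose $t\in\R$ with $|m_t(p)|\ell=\ell_0$, apply the claim at $\varphi_tp$, and use Eq.~(\ref{affine}).

(b) Choose $c_1,\ell_1$ with $D_{\bar p}(c_1,\ell_1)<\theta$, and choose $V$ so that this inequality holds throughout $V$. By Eq.~(\ref{pull}) with $j=0$, every $p$ has a pair $(c,\ell')$ with $D_p(c,\ell')\le\theta$, $\ell_1/M_0\le\ell'\le M_0\ell_1$ and $|c|\le M\ell'$, where $M=(M_0^2+|c_1|)/\ell_1$. Rescaling by the flow as in (a), we find such a pair with $\ell/M_0^2\le\ell'\le\ell$ for any given $p$ and $\ell$. Let $T_1$ be so large that $|m_{T_1}|\ge M_0^2$ on $\Lambda$. Some $t\in[0,T_1]$ has $|m_t(p)|\ell'=\ell$, and Eq.~(\ref{affine}) gives the claim.
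\end{pf}

The last lemma says when the disturbance wins. Put $m^+=\max_\Lambda|m_{\Delta t}|>1$.

\begin{lemma}\label{Lescape}
Fix $\Delta t>0$, $M>0$ and $0<\theta<\max(\rho,1/m^+)$. There is an integer $N$, independent of $p$, $s_0$ and $\xi_0$, with the following property. In Eq.~(\ref{oneD}), disturbances $|w_n|\le\xi_0$ that depend only on the past can force $\dist(s_N,K_{p_N})>M\xi_0$, whatever the values $|v_n|\le\theta\xi_0$.
\end{lemma}

\begin{pf}
Measure lengths in units of $\xi_0$, and choose signs so that $A_n=m_{n\Delta t}(p)>0$. Then $K_{p_n}=A_nK_p$. By the definition of $\rho$, at any step the disturbance can place the state at a distance of at least $\rho$ from the corresponding Cantor set.

Suppose first that $\theta<\rho$. Let $j\ge1$ minimize $A_j$. Uniform expansion bounds $j$ independently of $p$. In the step leading to $s_j$, place the state at a distance of at least $\rho$ from $K_{p_j}$. It then lies in a gap of half-length at least $\rho$, possibly infinite. For $n\ge j$ the image of this gap is a gap of $K_{p_n}$ of half-length at least $\rho a_n$, where $a_n=A_n/A_j\ge1$. At each later step, push the state as close as possible to the middle of the image gap, or away from its end if it is a half-line.

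We claim that $s_n$ lies in this gap, at a distance of at least $(\rho-\theta)a_n$ from its ends. This holds for $n=j$. If it holds for $n$, the distance at the next step is at least
\[
\min\{(\rho-\theta)a_{n+1}+1,\ \rho a_{n+1}\}-\theta\ \ge\ (\rho-\theta)a_{n+1}.
\]
The claim follows, and $a_n\to\infty$ uniformly.

Suppose now that $\theta<1/m^+$. In the first step, place the state at a point $s_*$ with $\dist(s_*,K_{p_1})\ge\rho$. Afterwards undo each control by taking $w_n=-m_{\Delta t}(p_n)v_{n-1}$, which is allowed. Then $s_n=(A_n/A_1)s_*+v_{n-1}$, whose distance from $K_{p_n}$ is at least $\rho A_n/A_1-\theta$. This also tends to infinity uniformly.
\end{pf}

The advantage of the 1D description is its economy. By Lemma~\ref{Lper}, both $\rho$ and $\rho^+$ can be read from the unstable curve of a single periodic orbit.

\subsection{2D Map}

Let $\Pi$ be a plane that crosses a periodic orbit of $\Lambda$ transversally at $\bar p$. Since $\Lambda\cap\Pi$ is a Cantor set near $\bar p$, there is a small open neighborhood $\Sigma$ of $\bar p$ in $\Pi$ whose boundary misses $\Lambda$. Let $P$ be the first return map to $\Sigma$, where defined. We act at every $k$-th return, so that $f=P^k$, and both the disturbance and the control lie in the plane. Let $\beta$ be the length of the projection of $\nu_{\bar p}$ onto the plane. It is positive because $\nu_{\bar p}$ is orthogonal to $F(\bar p)$, whereas the normal to $\Pi$ is not.

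\begin{theorem}\label{T2D}
Let $\varepsilon>0$. For every sufficiently small $\xi_0$ and all $k\ge k_0(\xi_0)$, the map $P^k$ has a finite safe set in $\Sigma$ with
\[
u_0=\big(G_{\bar p}(\beta\xi_0)+\varepsilon\big)\,\xi_0 .
\]
Moreover, there are finitely many planar sections such that, for every sufficiently small $\xi_0$, one of them admits $u_0=(\rho+\varepsilon)\xi_0$.
\end{theorem}

\begin{pf}
Write $\nu,H,K,G$ for the objects at $\bar p$. By periodicity, upper semicontinuity and compactness, there is $M$ such that for every $\ell$ some $|c|\le M\ell$ has $D_{\bar p}(c,\ell)\le G(\ell)+\varepsilon/2$. Take this $c$ for $\ell=\beta\xi_0$. Let $\pi$ be the projection onto $\Pi$ along the orbits near $\bar p$. Our target is $p^*=\pi(H(c))$, a point of the local unstable curve of the fixed point $\bar p$ of $P$.

Since $\nu\cdot F(\bar p)=0$, we have $\nu\cdot(\pi(H(s))-\bar p)=s+o(\xi_0)$ for $s=O(\xi_0)$. If also $s\in K$, the local surface $W^{cs}(H(s))$ cuts $\Pi$ along a curve through $\pi(H(s))$. By (F1), at distances $O(\xi_0)$ from $\bar p$ this curve and the line
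\[
\{q\in\Pi:\ \nu\cdot(q-\bar p)=s\}
\]
are within $o(\xi_0)$ of each other. The distance from $q\in\Pi$ to the line is $|\nu\cdot(q-\bar p)-s|/\beta$. On the disc of radius $\xi_0$ around $p^*$ we have $|\nu\cdot(q-\bar p)-c|\le\beta\xi_0+o(\xi_0)$. So for small $\xi_0$, every point of the disc is at a distance less than $u_0$ from one of the curves. By (F2), this remains true if we use only curves contained in $W^{cs}(\bar p)$.

By compactness there are $\eta>0$ and finitely many points $a_i$ on those curves such that the discs of radius $u_0-2\eta$ around the $a_i$ cover the disc around $p^*$. The forward orbit of each $a_i$ stays within $O(\xi_0)$ of $\Lambda$, so it misses the boundary of $\Sigma$. Hence each iterate of $P$ is a local diffeomorphism at $a_i$, and $P^j(a_i)\to\bar p$.

Take a short arc through $a_i$ transverse to its stable curve. By the inclination lemma, the images of this arc approach the whole local unstable curve of $\bar p$. So for all large $k$ there are points $q_i$ with $|q_i-a_i|<\eta$ and $|P^k(q_i)-p^*|<\eta$. For $|\xi|\le\xi_0$, the point $P^k(q_i)+\xi$ is within $\eta$ of $p^*+\xi$, and therefore within $u_0$ of some $q_j$. The points $q_i$ form a safe set.

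For the last statement, use the plane normal to the flow at $\varphi_t\bar p$. There $\beta=1$ and $G_{\varphi_t\bar p}(\xi_0)=G(\xi_0/|m_t(\bar p)|)$. As $t$ runs over one period of the orbit, $\ln|m_t(\bar p)|$ covers a full period of $G$ in the variable $\ln\ell$. By uniform continuity, finitely many values of $t$ suffice to make $G_{\varphi_t\bar p}(\xi_0)\le\rho+\varepsilon/2$ for every $\xi_0$. Apply the first statement to these planes with $\varepsilon/2$.
\end{pf}

With Proposition~\ref{Phorse} and Lemma~\ref{Ldim}, this proves without further hypotheses that the Lorenz transient near $r=18$ can be sustained by a control smaller than half the disturbance. The control acts in two directions only. The drawback is that the number $k$ of returns between interventions depends on $\xi_0$.

\subsection{3D Map}

We now take $f=\varphi_{\Delta t}$ and allow disturbances in all directions. We also consider a variant in which the controller chooses the time until the next intervention. In that variant each point $q$ of a safe set carries a waiting time $T(q)$, and $f(q)=\varphi_{T(q)}(q)$.

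\begin{theorem}\label{T3D}
(a) We have $\limsup_{\Delta t\to\infty}R^+(\Delta t)\le\rho^+\le e^\alpha\rho$.

(b) For every $\varepsilon>0$ there are $T_0,T_1>0$ such that, for all sufficiently small $\xi_0$, there is a safe set with $u_0=(\rho+\varepsilon)\xi_0$ and waiting times in $[T_0,T_0+T_1]$.

(c) There is $c_0>0$ such that $R^+(\Delta t)\le1-c_0\min(\Delta t,1)$ for every $\Delta t>0$.

In each case the safe sets lie within $O(\xi_0)$ of $\Lambda$.
\end{theorem}

\begin{pf}
We prove (a) and (b) together. Fix $\theta<1$, with $\theta>\rho^+$ in case (a) and $\theta>\rho$ in case (b), and take $M$ from Lemma~\ref{Ltarget}. Let $\Delta t$ be so large that $D\varphi_t$ contracts $E^s$ by a factor of at least two for all $t\ge\Delta t$.

Apply Lemma~\ref{Ltarget} at $\varphi_{\Delta t}p$ with $\ell=\xi_0$. For each $p\in\Lambda$ it gives a time $T(p)$ and a number $c(p)$ with
\begin{equation}\label{aim}
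D_{\hat p}(c(p),\xi_0)\le\theta,\qquad |c(p)|\le M\xi_0,\qquad \hat p=\varphi_{T(p)}p .
\end{equation}
Here $T(p)=\Delta t$ in case (a), and $T(p)\in[\Delta t,\Delta t+T_1]$ in case (b). The displacement that aims the orbit at this target is $a(p)=c(p)\,e_p/m_{T(p)}(p)$. It satisfies
\[
|a(p)|\le\omega(\Delta t)\,\xi_0,\qquad
\omega(\Delta t)=\frac{M\max_\Lambda|e_p|}{\inf\{|m_t(p)|:\ p\in\Lambda,\ t\ge\Delta t\}},
\]
and $\omega(\Delta t)\to0$ as $\Delta t\to\infty$.

Choose $M_1$ with the following property. For any $p\in\Lambda$, if a vector of length at most $(M\max_\Lambda|e_p|+2)\xi_0$ is written as $se_p+\tau F(p)+v$ with $v\in E^s_p$, then $|s|,|\tau|,|v|\le M_1\xi_0$. For a fixed $\eta>0$ define
\[
S=\{\,p+a(p)+v+w:\ p\in\Lambda,\ v\in E^s_p,\ |v|\le2M_1\xi_0,\ w\in\R^3,\ |w|\le\eta\xi_0\,\}.
\]
Take $q\in S$ with one such representation, and write $c=c(p)$, $e=e_{\hat p}$ and $\nu=\nu_{\hat p}$. After the time $T(p)$ and a disturbance $\xi$, the state is
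\[
\hat p+ce+\xi+v'+w',\qquad v'\in E^s_{\hat p},\quad |v'|\le M_1\xi_0,\quad |w'|\le L_1\eta\xi_0+o(\xi_0),
\]
where $L_1$ bounds $\|D\varphi_{T(p)}\|$ on $\Lambda$. We build the control as a sum of three vectors.

The first is $-w'$. For the second, Eq.~(\ref{aim}) provides $s\in K_{\hat p}$ with $|s-c-\nu\cdot\xi|\le\theta\xi_0$, and we take $u'=(s-c-\nu\cdot\xi)\nu$. The vector $ce+\xi+u'$ has scalar product $s$ with $\nu$, so
\[
ce+\xi+u'=se+\tau F(\hat p)+v'',\qquad v''\in E^s_{\hat p},\quad |s|,|\tau|,|v''|\le M_1\xi_0 .
\]
The point $p'=\varphi_\tau(H_{\hat p}(s))$ belongs to $\Lambda$ and equals $\hat p+se+\tau F(\hat p)+o(\xi_0)$. The state is therefore $p'+v'+v''+o(\xi_0)$. Since $E^s$ is continuous, $v'+v''$ differs by $o(\xi_0)$ from its orthogonal projection onto $E^s_{p'}$, which has length at most $2M_1\xi_0$.

The third vector is $a(p')$. For small $\xi_0$ the remaining error $o(\xi_0)$ is below $\eta\xi_0$, and the final state lies in $S$. The total control is at most
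\[
\big(\theta+\omega(\Delta t)+L_1\eta+o(1)\big)\,\xi_0 .
\]
We obtain (a) and (b) by choosing $\theta$ close to its lower limit, then $\Delta t$ large, and then $\eta$ small.

For (c), fix $\theta\in(\rho^+,1)$. By (a), there is $T_0\ge1$ such that for each $T\ge T_0$ the map $\varphi_T$ has a safe set with ratio $\theta$ for all small disturbances. It remains to treat $\Delta t<T_0$. Put $k=\lceil T_0/\Delta t\rceil$, so that $T_0\le k\Delta t\le2T_0$. Let $L_2\ge1$ be a Lipschitz constant near $\Lambda$ for all the maps $\varphi_t$ with $0\le t\le2T_0$, and put
\[
\eta=\frac{1-\theta}{1+kL_2}\ \ge\ \frac{(1-\theta)\,\Delta t}{4L_2T_0},\qquad
\xi_0'=(1+kL_2\eta)\,\xi_0 .
\]
Let $S_0$ be the safe set constructed above for $f^k$, with disturbance $\xi_0'$ and control $\theta\xi_0'$. For $1\le j<k$ let $S_j$ consist of the points $f(q)+w$ with $q\in S_{j-1}$ and $|w|\le\eta\xi_0$. We claim that $S_0\cup\dots\cup S_{k-1}$ is safe for $f$ with $u_0=(1-\eta)\xi_0$.

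If $q\in S_j$ with $j<k-1$, the control $-(1-\eta)\xi$ leads into $S_{j+1}$. If $q\in S_{k-1}$, it arises from some $q'\in S_0$ through $k-1$ errors of size at most $\eta\xi_0$. Each error is amplified by at most $L_2$, so $|f(q)-f^k(q')|\le kL_2\eta\xi_0$. Thus $f(q)+\xi$ is within $\xi_0'$ of $f^k(q')$. It can be returned to $S_0$ by a control of size at most
\[
\theta\xi_0'\le(\theta+kL_2\eta)\,\xi_0=(1-\eta)\,\xi_0 .
\]
This proves (c) with $c_0=(1-\theta)/(4L_2T_0)$.
\end{pf}

A lower bound requires that $Q$ offer the trajectory no other refuge. We assume the following.
\begin{enumerate}
\item[(H)] The only chain recurrent points of the Lorenz flow in $Q$ are those of the horseshoe $\Lambda$ and possibly the origin.
\end{enumerate}
This is the accepted description of the transient regime when $Q$ excludes $C^\pm$ \cite{KY,Sparrow}. It rests on numerical evidence, and we do not prove it.

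\begin{theorem}\label{Tlow}
Assume (H), and let $L=\max_\Lambda\|DF\|$. For every $\Delta t>0$,
\[
R^-(\Delta t)\ge\max\big(\rho,\ e^{-L\Delta t}\big).
\]
\end{theorem}

\begin{pf}
Put $\Lambda'=\Lambda\cup\{0\}$. We first show that there is $M$ such that, for small $\xi_0$, every sequence in $Q$ with $|q_{n+1}-f(q_n)|\le2\xi_0$ eventually stays within $M\xi_0$ of $\Lambda'$.

Each accumulation point of such a sequence lies on a closed $3\xi_0$-chain of $f$ in $Q$. By (H) and compactness, for small $\xi_0$ these points lie in any prescribed neighborhood of $\Lambda'$. The sequence cannot jump between small neighborhoods of the disjoint invariant sets $\Lambda$ and $\{0\}$, so it eventually stays in one of them. By a diagonal argument, each accumulation point lies on a two-sided infinite $2\xi_0$-chain in the closure of that neighborhood. The Lipschitz shadowing theorem for hyperbolic sets \cite{Pilyugin} states that such a chain is within $O(\xi_0)$ of a true orbit, up to a reparametrization of time. By local maximality this orbit lies in $\Lambda'$, which gives $M$.

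Gronwall's inequality and Eq.~(\ref{stretch}) give $m^+\le e^{L\Delta t}$. Suppose that there are safe sets for arbitrarily small $\xi_0$ with $u_0\le\theta'\xi_0$, where $\theta'<\theta<\max(\rho,1/m^+)$. Take $N$ from Lemma~\ref{Lescape} for $\theta$ and $M+1$. Start in a safe set, let the controller keep the trajectory in it, and choose the disturbances as follows.

If the state is within $M\xi_0$ of a point $p\in\Lambda$, restart the index at zero and take $\xi_n=w_n\nu_{p_{n+1}}$ for $N$ steps, with $w_n$ from Lemma~\ref{Lescape}. During these steps $q_n-p_n=O(\xi_0)$, so Eq.~(\ref{oneD}) holds with $|v_n|\le\theta\xi_0$ for small $\xi_0$. Hence $\dist(s_N,K_{p_N})>(M+1)\xi_0$. If $q_N$ were within $M\xi_0$ of $\Lambda$, (F1) would give $\dist(s_N,K_{p_N})\le M\xi_0+o(\xi_0)$. Since $q_N$ is also far from the origin, we have $\dist(q_N,\Lambda')>M\xi_0$.

If the state is within $M\xi_0$ of the origin, let $\nu$ be a unit left eigenvector of $DF(0)$ for its positive eigenvalue. Take $\xi_n=\pm\xi_0\nu$, with the sign of $\nu\cdot q_n$. Each step increases $|\nu\cdot q_n|$ by at least $(1-\theta)\xi_0$. After a bounded number of steps the distance from $\Lambda'$ again exceeds $M\xi_0$.

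In all other cases take one step without disturbance. Repeating these rules, we obtain a trajectory in $Q$ that is farther than $M\xi_0$ from $\Lambda'$ infinitely often. This contradicts the first part of the proof.
\end{pf}

Under (H), Theorems~\ref{T3D} and \ref{Tlow} describe both ends of the range of $\Delta t$. For short intervals,
\[
1-L\,\Delta t\ \le\ R^-(\Delta t)\ \le\ R^+(\Delta t)\ \le\ 1-c_0\,\Delta t\qquad(0<\Delta t\le1).
\]
So a prescribed ratio such as $2/3$ does require a minimum interval, in agreement with the observation of Ref.~\cite{Source}, but the condition $u_0<\xi_0$ does not. For long intervals, if the multipliers are also incommensurate,
\[
\inf_{\Delta t>0}R^\pm(\Delta t)=\lim_{\Delta t\to\infty}R^\pm(\Delta t)=\rho .
\]

\section{Conclusions}

For small disturbances, positive entropy is all that a smooth three-dimensional flow needs in order to be partially controlled. The interventions can be made at any fixed time interval. If they are spaced far enough apart and suitably timed, the control can be less than half the disturbance. For the Lorenz system near $r=18$ these statements need no unverified hypothesis.

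We have also identified the quantity that limits the method. It is the gap ratio $\rho$, which is at most $1/(1+\mathcal N)$. Long transients can therefore be sustained by a small fraction of the disturbance. In the Lorenz system the mean lifetime is found to diverge as $r$ approaches $24.06$ \cite{YY}. If the saddle remains a horseshoe with entropy bounded away from zero, then $\rho$ tends to zero at least as fast as the escape rate.

The results have three limitations. First, we give no explicit value below which $\xi_0$ counts as small. Second, we have verified neither (H) nor the incommensurability of the multipliers for the Lorenz equations. The former is used only for the lower bounds, and the latter only to remove the factor $e^\alpha$ when the interval is strictly fixed. Third, as in Ref.~\cite{Source}, $\xi_0$ is the disturbance accumulated between two interventions. In an experiment it usually grows with the interval, so the smallest ratio need not give the smallest absolute control \cite{Frequency}.

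\end{document}
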